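\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ra}{\rightarrow}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Prym-Tyurin varieties for all Brill-Noether curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a smooth curve of genus $g$, in any characteristic, and let $\rho(g,r,d)=1$. Whenever $W=W^r_d(C)$ is a smooth curve, we show that the multiplication of sections defines a correspondence without fixed points on $W$ whose Prym-Tyurin variety is $JC$. Its exponent $e$ is the number of standard Young tableaux of shape $(r+1)\times(g-d+r)$. This was proved by Ortega for pencils on a general complex curve. Assuming only that $W$ has dimension one, we embed $\Pic^{g-1}(C)$ in $\Pic(W)$ in such a way that the theta divisor of $W$ cuts out exactly $e\Theta_C$. For a general curve in characteristic zero, the correspondence is symmetric if and only if $r\leq 1$ or $g-d+r\leq 2$.
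\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\geq 2$ over an algebraically closed field $k$, and let $W^r_d(C)\subset \Pic^d(C)$ be the scheme of line bundles with at least $r+1$ independent sections. When its expected dimension $\rho=g-(r+1)(g-d+r)$ equals one and $C$ is general, it is a smooth curve, known as the {\it Brill-Noether curve}. In genus $5$ the curve $W^1_4(C)$ has an involution whose Prym variety is $JC$ (\cite{ma}). Ortega \cite{o} extended this to the curve of pencils $W^1_{a+2}(C)$ on a general complex curve of genus $2a+1$. She replaced the involution by a correspondence $\gamma$ and proved that $\im(1-\gamma)$ is a Prym-Tyurin variety isomorphic to $JC$, with a Catalan number as exponent. In this paper we prove this for every $r$ and in every characteristic, and we remove the generality assumption on $C$.
\vspace{.2cm}

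A principally polarized abelian variety $(P,\Xi)$ is called a {\it Prym-Tyurin variety of exponent $e$} for a smooth curve $W$ if it is embedded in $JW$ so that $\Theta_W$ restricts to the polarization $e\Xi$. Throughout the paper $r\geq 0$, $\rho=1$ and $W:=W^r_d(C)$. We put
$$
n:=r+1,\qquad a:=g-d+r,\qquad e:=(g-1)!\prod_{i=0}^{n-1}\frac{i!}{(a+i)!}.
$$
Thus $g=na+1$, and $e$ is the number of standard Young tableaux with $n$ rows and $a$ columns. For $L,L'\in W$ consider the multiplication map
$$
\mu_{L,L'}: H^0(L)\otimes H^0(\omega_C\otimes L'^{-1})\lra H^0(\omega_C\otimes L\otimes L'^{-1}).
$$
For $L=L'$ this is the Petri map. If $\dim W=1$ and $L\neq L'$, both sides have dimension $g-1$. When $W$ is smooth, we let $\gamma\subset W\times W$ be the closure of the zero scheme of $\det\mu$ in the complement of the diagonal. For $r=1$ this is the correspondence of \cite{o}. A Poincar\'e bundle $\cL$ on $W\times C$ induces a homomorphism $\varphi^*:JC\ra\Pic^0(W)$ and, for smooth $W$, the dual homomorphism $\varphi_*:JW\ra JC$, which sends $\sum m_i[L_i]$ to $\bigotimes L_i^{m_i}$.

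\begin{thm}\label{main}
Let $C$ be any curve for which $W=W^r_d(C)$ is a smooth curve. Then $\gamma$ is an effective correspondence without fixed points, of degree $g(W)-eg$ over each factor. It induces the same endomorphism of $JW$ as its transpose, and
$$
1-\gamma=\varphi^*\circ\varphi_*,\qquad (1-\gamma)^2=e(1-\gamma).
$$
The subvariety $P:=\im(1-\gamma)$ is a Prym-Tyurin variety of exponent $e$ for $W$, and $\varphi^*:JC\ra P$ is an isomorphism of principally polarized abelian varieties.
\end{thm}

We deduce this from an equality of divisors, which does not need the smoothness of $W$. Let $S$ be the vector bundle on $W$ with fibres $H^0(L)$, and write $\cL_x:=\cL_{|W\times\{x\}}$. For $\xi=\cO_C(\sum m_ix_i)$ of degree $g-1$ set
$$
\kappa_\xi:=(\det S)^{-a}\otimes\bigotimes_i\cL_{x_i}^{m_i}\in\Pic(W).
$$
This depends only on $\xi$, and $\xi\mapsto\kappa_\xi$ is a translate of $\varphi^*$. Suppose that $\xi=\cO_C(x_1+\dots+x_{g-1})$. For a set $I$ of $n$ indices, let $[I]$ be the determinant of the evaluation map $S\ra\bigoplus_{i\in I}\cL_{x_i}$. A tableau with entries $1,\dots,g-1$ and columns $I_1,\dots,I_a$ then gives a section $[I_1]\cdots[I_a]$ of $\kappa_\xi$.

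\begin{thm}\label{theta}
Let $C$ be any curve for which $W=W^r_d(C)$ has dimension one; $W$ may be singular, reducible or non-reduced.

a) The map $\xi\mapsto\kappa_\xi$ is a closed embedding $\Pic^{g-1}(C)\hookrightarrow\Pic(W)$, and $\chi(\kappa_\xi)=0$.

b) The pullback of the theta divisor $\Theta_W$ under this map is the divisor $e\Theta_C$. One has $h^0(W,\kappa_\xi)=0$ if $h^0(C,\xi)=0$, and $h^0(W,\kappa_\xi)=e$ if $h^0(C,\xi)=1$.

c) If $\xi=\cO_C(x_1+\dots+x_{g-1})$, with distinct points $x_i$ and $h^0(C,\xi)=1$, then the sections given by the standard tableaux form a basis of $H^0(W,\kappa_\xi)$.
\end{thm}

Part c) explains why the exponent counts tableaux. Theorem \ref{main} also has an enumerative consequence. For $r=1$ it is the formula of \cite[Theorem 4.1]{o} for the sum of the secant divisors.

\begin{thm}\label{sum}
If $W$ is a smooth curve, then for every $L\in W$
$$
\bigotimes_{L'\in\gamma(L)}L'\simeq\omega_C^{\alpha}\otimes L^{1-e},\qquad \alpha=\frac{de(n-1)(a-1)}{2(n+a)},
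$$
where the points of $\gamma(L)$ are counted with their multiplicities.
\end{thm}

One property of the case of pencils does not extend. We say that $\gamma$ is {\it symmetric} if $L'\in\gamma(L)$ implies $L\in\gamma(L')$.

\begin{thm}\label{sym}
Let $C$ be a general curve in characteristic zero. Then $\gamma$ is symmetric if and only if $\min(n,a)\leq 2$.
\end{thm}

For a general complex curve, the mere existence of an embedding $JC\subset JW$ of exponent $e$ can be obtained for every $r$ by the argument of \cite[\S 2]{o}, which combines Welters' criterion with \cite{fl}. Tarasca \cite{t} applied that argument to pointed Prym-Brill-Noether curves. It produces no correspondence. The identification of $\im(1-\gamma)$ in \cite{o} rests on the theorem of Ciliberto, Harris and Teixidor i Bigas \cite{cht} on the endomorphisms of $JW$, which concerns $r=1$ and general moduli. The model for Theorem \ref{theta} b) is Kanev's theorem \cite{k} on symmetric correspondences without fixed points on smooth curves, whose hypotheses do not hold here in general.

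Our proof uses none of these three results. We show that $\det\mu$, multiplied by a theta function of $C$, is a Szeg\H{o} kernel of $W$ (see \cite{fay}, \cite{bb} for these kernels). Taking residues against it gives a matrix factorization, in the sense of \cite{e}, of the equation of $\Theta_C$. This factorization persists when $W$ becomes singular.

\section{Line bundles on the Brill-Noether curve}

For a line bundle $F$ on a family of curves $\pi$ we write $\lambda(F):=\det R\pi_*F$. If $\chi(F)=0$ on the fibres, then $R\pi_*F$ is locally represented by a square matrix, whose determinant defines a section $\theta(F)$ of $\lambda(F)^{-1}$. The zero scheme of this section is, by definition, the theta divisor. On $\Pic^{g-1}(C)$ it is the usual reduced and irreducible divisor $\Theta_C$, whose smooth points are the $\xi$ with $h^0(\xi)=1$. For a family of smooth curves, Serre duality gives $\lambda(\omega\otimes F)\simeq\lambda(F^{-1})$. The Deligne pairing
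$$
\langle F,G\rangle:=\lambda(F\otimes G)\otimes\lambda(F)^{-1}\otimes\lambda(G)^{-1}\otimes\lambda(\cO)
$$
is multiplicative in each variable, and $\langle F,\cO(x)\rangle\simeq x^*F$ for a section $x$ (\cite{d}).

From now on $\dim W=1$. We fix a Poincar\'e bundle $\cL$ on $\Pic^d(C)\times C$ and denote by $\pi$ every projection with fibre $C$. On $W$ we consider the sheaves $S:=\pi_*\cL$ and $T:=\pi_*(\omega_C\otimes\cL^{-1})$.

\begin{lem}\label{lci}
The sheaves $S$ and $T$ are locally free of ranks $n$ and $a$. The curve $W$ is a local complete intersection in $\Pic^d(C)$ with conormal bundle $S\otimes T$, and the conormal map $S\otimes T\ra H^0(\omega_C)\otimes\cO_W$ is the Petri map, up to sign.
\end{lem}

\begin{proof}
If $h^0(L)>n$, then $W$ contains the surface of all $L(x-y)$ with $x,y\in C$. Hence $h^0(L)=n$ and $h^1(L)=a$ for every $L\in W$. Near $L$, the complex $R\pi_*\cL$ on $\Pic^d(C)$ is therefore represented by an $a\times n$ matrix whose entries generate the ideal of $W$. On $W$ this matrix vanishes, and its source and target become $S$ and $T^\vee$. Its $g-1$ entries form a regular sequence because $\dim W=1$, and their differentials are given by the Petri map (\cite[Chapter IV, \S 4]{acgh}).
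\end{proof}

The adjunction formula now gives an isomorphism
\begin{equation}\label{adj}
\omega_W\simeq(\det S)^{-a}\otimes(\det T)^{-n}\otimes\det H^0(\omega_C).
\end{equation}
The same proof applies to a family of curves over a regular base, provided that $W^r_d$ has dimension one for each of them. The curves $W$ then form a flat family, and \eqref{adj} holds for its relative dualizing sheaf.

We shall use three standard facts. First, $W$ is smooth for a general $C$, in any characteristic (\cite{g}, \cite[Theorem 1.1]{jp1}). Second, $W$ is connected. This is \cite[Theorem I]{fl} in characteristic zero, and it follows in general by lifting $C$, because of the flatness just noted. Third, the class of the scheme $W$ is $e\,\Theta_C^{g-1}/(g-1)!$ (\cite{kl}, \cite[Chapter VII]{acgh}), so that
\begin{equation}\label{class}
\Theta_C\cdot W=eg.
\end{equation}

In the above notation $\varphi^*(\beta)=\langle\cL,\beta\rangle$ for $\beta\in JC$. For $\xi\in\Pic^{g-1}(C)$ we have the line bundles
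$$
\kappa_\xi=(\det S)^{-a}\otimes\langle\cL,\xi\rangle,\qquad
\kappa'_\xi:=(\det T)^{-n}\otimes\langle\cL,\xi\rangle^{-1},
$$
and $\kappa_\xi\otimes\kappa'_\xi\simeq\omega_W$ by \eqref{adj}. Since $na=\deg\xi$, they do not change when $\cL$ is twisted by a line bundle from $\Pic^d(C)$.

\section{The determinant of the multiplication map}

Let $\eta:=\cL_1\otimes\cL_2^{-1}$ be the line bundle on $W\times W\times C$ which restricts to $L\otimes L'^{-1}$ over $(L,L')$. The maps $\mu_{L,L'}$ come from a homomorphism $\mu:S\boxtimes T\ra\pi_*(\omega_C\otimes\eta)$. Away from the diagonal $\Delta$, the target is locally free of rank $g-1$ and $R^1\pi_*(\omega_C\otimes\eta)=0$. So $\det\mu$ is a section, over $(W\times W)\setminus\Delta$, of the line bundle
$$
\Lambda:=\big((\det S)^{-a}\boxtimes(\det T)^{-n}\big)\otimes\lambda(\omega_C\otimes\eta).
$$
We identify $\Lambda_{|\Delta}$ with $\omega_W$ by \eqref{adj}. For smooth $W$, a section of $\Lambda$ with a simple pole along $\Delta$ then has a residue, which is a function on $W$.

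\begin{lem}\label{pole}
If $W$ is smooth, then $\det\mu$ has a simple pole along $\Delta$ with residue $\pm1$. Consequently $\gamma$ is an effective divisor disjoint from $\Delta$, and $\cO(\gamma-\Delta)\simeq\Lambda$.
\end{lem}

\begin{proof}
We work near a point of $\Delta$. Let $t$ be a local coordinate on $W$ and let $z=t_1-t_2$ be the corresponding equation of $\Delta$. The complex $R\pi_*(\omega_C\otimes\eta)$ is represented by a map $\varepsilon:F\ra\cO$ with $F$ free of rank $g$. As $\eta$ is trivial over $\Delta$, the map $\varepsilon$ vanishes on $\Delta$, where its source and target become $H^0(\omega_C)\otimes\cO_\Delta$ and $H^1(\omega_C)\otimes\cO_\Delta=\cO_\Delta$. Write $\varepsilon=z\varepsilon'$. The derivative of $\varepsilon$ is given by the cup product $H^0(\omega_C)\otimes H^1(\cO_C)\ra H^1(\omega_C)$. Hence, up to sign, $\varepsilon'_{|\Delta}\,dt$ is the restriction of one-forms from $\Pic^d(C)$ to $W$.

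We have $\varepsilon\mu=0$, so $\varepsilon'\mu=0$. By Lemma \ref{lci}, the complex
$$
0\lra S\boxtimes T\stackrel{\mu}{\lra}F\stackrel{\varepsilon'}{\lra}\cO\lra0
$$
restricts on $\Delta$ to the conormal sequence of $W$, with $\omega_W$ trivialized by $dt$. It is therefore exact near $\Delta$. If $v_1,\dots,v_{g-1}$ is a frame of $S\boxtimes T$ and $\varepsilon'(w)=1$, then
$$
\sigma:=(v_1\wedge\dots\wedge v_{g-1})^{-1}\otimes\big(\mu(v_1)\wedge\dots\wedge\mu(v_{g-1})\wedge w\big)
$$
is a local generator of $\Lambda$ with $\sigma_{|\Delta}=\pm dt$. Away from $\Delta$, the section $\det\mu$ is given by the same expression with $w$ replaced by an element on which $\varepsilon$ takes the value $1$, for instance $w/z$. Thus $\det\mu=\sigma/z$. In particular $\det\mu$ has no zeros near $\Delta$, and it is not identically zero on the irreducible surface $W\times W$.
\end{proof}

The sign depends only on conventions, and we absorb it in \eqref{adj}. Now let $W$ be arbitrary of dimension one and let $\xi\in\Pic^{g-1}(C)$. Serre duality and the multiplicativity of the Deligne pairing give
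\begin{equation}\label{cube}
\lambda(\omega_C\otimes\eta)\otimes\lambda(\xi\otimes\eta^{-1})^{-1}\simeq
\big(\langle\cL,\xi\rangle\boxtimes\langle\cL,\xi\rangle^{-1}\big)\otimes\lambda(\xi)^{-1}\otimes\lambda(\cO_C).
\end{equation}
This isomorphism is defined on the whole of $\Pic^d(C)\times\Pic^d(C)$, and also when $(C,\xi)$ moves in a family. The last two factors come from the base of the family, and we trivialize them locally. Then $\theta(\xi)$ is a function on the base, and
\begin{equation}\label{kernel}
\Sigma_\xi:=\det\mu\cdot\theta(\xi\otimes\eta^{-1})\in H^0\big((W\times W)\setminus\Delta,\ \kappa_\xi\boxtimes\kappa'_\xi\big).
\end{equation}
We identify $\kappa_\xi\otimes\kappa'_\xi$ with $\Lambda_{|\Delta}=\omega_W$ by restricting \eqref{cube} to $\Delta$. By Lemma \ref{pole}, {\it if $W$ is smooth, then $\Sigma_\xi$ has at most a simple pole along $\Delta$, with constant residue $\theta(\xi)$.}

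\section{The restriction of the theta divisor}

In this section we assume only that $\dim W=1$. Let $\kappa$ be the family of line bundles $\kappa_\xi$ on $W\times\Pic^{g-1}(C)$, and let $p$ be the second projection.

\begin{lem}\label{factor}
We have $\chi(\kappa_\xi)=0$. Locally on $\Pic^{g-1}(C)$, the complex $Rp_*\kappa$ is represented by a square matrix $u$, and there is a matrix $h$ of regular functions such that
$$
uh=hu=\theta\cdot\mathrm{id},
$$
where $\theta$ is an equation of $\Theta_C$.
\end{lem}

\begin{proof}
We let $C$ vary as well. Take an irreducible \'etale neighbourhood $B$ of $[C]$ in the moduli stack $\cM_g$, over which the universal curve has a section and all the schemes $W^r_d$ have dimension one. Let $Y$ be an affine neighbourhood of a given point $(C,\xi)$ in the relative $\Pic^{g-1}$, and let $p:X\ra Y$ be the flat family of Brill-Noether curves. The variety $Y$ is integral, and $p$ is smooth over a dense open subset $Y^\circ$. We have line bundles $\kappa,\kappa'$ on $X$ with $\kappa\otimes\kappa'=\omega_{X/Y}$, a function $\theta$ on $Y$, and a section $\Sigma$ of $\kappa\boxtimes\kappa'$ on $(X\times_YX)\setminus\Delta$.

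After shrinking $Y$, choose an effective Cartier divisor $E\subset X$, finite and flat over $Y$, such that $H^1(\kappa(E))=0$ on every fibre. The restriction map
$$
u:p_*\kappa(E)\lra p_*\big(\kappa(E)_{|E}\big)
$$
is a map of vector bundles which represents $Rp_*\kappa$, compatibly with base change. Let $v$ be a section of $\kappa(E)_{|E}$. The scheme $(X\setminus E)\times_YE$ does not meet $\Delta$, and on it $\Sigma(x,y)v(y)$ is a section of $\kappa\boxtimes\omega_{X/Y}(E)_{|E}=\kappa\boxtimes\omega_{E/Y}$. Applying the trace of $E$ over $Y$ we obtain a section
\begin{equation}\label{h}
h(v)(x):=\mathrm{tr}_{E/Y}\big(\Sigma(x,y)v(y)\big)
\end{equation}
of $\kappa$ on $X\setminus E$. It extends to a section of $\kappa(mE)$ on $X$ for some $m\geq1$.

On a fibre over $Y^\circ$, the trace is the sum of the residues at the points of $E$. Choose a coordinate centred at one of these points and a local generator of $\kappa$. Then $\Sigma=\big(\theta/(x-y)+\text{regular}\big)\,dy$, while $v$ is represented by a principal part $\sum_{j<0}v_jy^j$, and
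$$
\Res_{y=0}\ \frac{\sum_{j<0}v_jy^j}{x-y}\,dy=\sum_{j<0}v_jx^j .
$$
The regular part of $\Sigma$ and the other points of $E$ contribute terms which are regular at $x=0$. So on such a fibre $h(v)$ is a section of $\kappa(E)$ with principal part $\theta v$.

In other words, $h(v)$ and $\theta v$ define two sections of $p_*(\kappa(mE)/\kappa)$ which agree at every closed point of $Y^\circ$. This sheaf is a vector bundle on the integral variety $Y$, so they agree everywhere. Hence $h(v)$ is a section of $\kappa(E)$ on all of $X$, and $uh=\theta\cdot\mathrm{id}$.

It follows that $H^1(\kappa)=0$ on the fibres where $\theta\neq0$. Exchanging the two factors of $X\times_YX$, we get in the same way $H^1(\kappa')=0$ on these fibres, that is, $H^0(\kappa)=0$. Thus $\chi(\kappa)=0$, the matrix $u$ is square and generically invertible, and $hu=\theta\cdot\mathrm{id}$ as well. We conclude by restricting to the fibre of $Y$ over $[C]$.
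\end{proof}

\begin{proof}[Proof of Theorem \ref{theta}]
b) The pullback of $\Theta_W$ is defined by $\det u$, which divides a power of $\theta$. It is therefore equal to $m\Theta_C$ for some $m\geq0$. To find $m$, fix line bundles $\xi_0$ and $G$ on $C$ of degrees $g-2$ and $g-1-d$, and consider on $W\times C$ the line bundle
$$
\cG:=\Big(\big((\det S)^{-a}\otimes\langle\cL,\xi_0\rangle\big)\boxtimes G\Big)\otimes\cL .
$$
It restricts to $\kappa_{\xi_0(x)}$ on $W\times\{x\}$ and to $L\otimes G$ on $\{L\}\times C$. Both derived direct images of $\cG$ have rank zero, so by Riemann-Roch $\chi(\cG)$ is the degree of the determinant of either of them. The curve $x\mapsto\xi_0(x)$ has intersection number $g$ with $\Theta_C$, so the projection to $C$ gives $\chi(\cG)=-mg$. The projection to $W$ gives $\chi(\cG)=-\Theta_C\cdot W=-eg$ by \eqref{class}. Hence $m=e$.

The sheaf $\cQ:=R^1p_*\kappa=\coker u$ is annihilated by $\theta$ and has support $\Theta_C$. Let $\xi$ be a smooth point of $\Theta_C$. The module $\cQ_\xi$ has projective dimension one over the local ring of $\Pic^{g-1}(C)$, so its depth is $g-1$. It is then free over the regular local ring $\cO_{\Theta_C,\xi}$. Its rank is its length at the generic point of $\Theta_C$, which is the order of vanishing $e$ of $\det u$. In suitable bases near $\xi$ we thus have
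\begin{equation}\label{normal}
u=\diag(\theta\,\mathrm{id}_e,\ \mathrm{id}),\qquad h=\diag(\mathrm{id}_e,\ \theta\,\mathrm{id}).
\end{equation}
In particular $h^0(W,\kappa_\xi)=e$.

a) It remains to show that the kernel $K$ of $\varphi^*$ is trivial as a group scheme. Consider the action and the projection $K\times\Pic^{g-1}(C)\ra\Pic^{g-1}(C)$, both of which are flat. The two pullbacks of $\kappa$ are isomorphic locally on the base in the flat topology, and so are the two pullbacks of $\cQ$. These have therefore the same annihilator. Since $\Theta_C$ is reduced, the annihilator of $\cQ$ is exactly the ideal of $\Theta_C$. Hence $K$ preserves the subscheme $\Theta_C$. As $\Theta_C$ defines a principal polarization, $K$ is trivial.

c) Away from the diagonal, the evaluation map
$$
\pi_*(\omega_C\otimes\eta)\lra\bigoplus_{l=1}^{g-1}(\omega_C\otimes\eta)_{x_l}
$$
represents $R\pi_*(\omega_C\otimes\xi^{-1}\otimes\eta)$. By Serre duality, its determinant has the same divisor as $\theta(\xi\otimes\eta^{-1})$. This holds on $\Pic^d(C)\times\Pic^d(C)$, where the diagonal has codimension $g\geq2$, so under \eqref{cube} the two sections differ by a non-zero constant. Composing with $\mu$, we find that up to this constant
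$$
\Sigma_\xi(L,L')=\det\big(s_i(x_l)\,t_j(x_l)\big)_{(i,j),\,l},
$$
where $s_1,\dots,s_n$ is a local frame of $S$ on the first factor and $t_1,\dots,t_a$ is a local frame of $T$ on the second. The Laplace expansion along the $a$ blocks in which $j$ is constant gives
$$
\Sigma_\xi=\sum\pm\,[I_1]\cdots[I_a]\boxtimes\prod_{j=1}^a\prod_{l\in I_j}t_j(x_l),
$$
the sum being over the ordered partitions of $\{1,\dots,g-1\}$ into sets of $n$ elements. By \eqref{h}, the image of $h(\xi)$ lies in the span of the products $[I_1]\cdots[I_a]$. By \eqref{normal}, this image is $\ker u(\xi)=H^0(W,\kappa_\xi)$. The straightening law expresses each product as an integral combination of those given by standard tableaux (\cite[\S\S 7.4, 8.1]{f}). These $e$ sections span a space of dimension $e$, so they form a basis.
\end{proof}

\section{The Prym-Tyurin variety of the correspondence}

In this section $W$ is a smooth curve. We normalize $\cL$ so that the line bundles $\cL_x$ have degree zero. Then $\deg S+\deg T=\deg\lambda(\cL)=-eg$ by \eqref{class}. Since $\chi(\kappa_\xi)=\chi(\kappa'_\xi)=0$, we have
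\begin{equation}\label{degrees}
-a\deg S=-n\deg T=g(W)-1 .
\end{equation}
This recovers the genus formula of Pirola \cite{p} and Eisenbud-Harris \cite{eh}:
\begin{equation}\label{genus}
g(W)=1+\frac{na}{n+a}\,eg .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{pole}, $\gamma$ is effective and has no fixed points. We restrict $\cO(\gamma-\Delta)\simeq\Lambda$ to $\{L\}\times W$ and to $W\times\{L\}$. Writing $\gamma^t$ for the transpose of $\gamma$, we obtain
\begin{align*}
\cO_W(\gamma(L)-[L])&\simeq(\det T)^{-n}\otimes\lambda(\cL)\otimes\langle\cL,L\rangle^{-1},\\
\cO_W(\gamma^t(L)-[L])&\simeq(\det S)^{-a}\otimes\lambda(\omega_C\otimes\cL)\otimes\langle\cL,L\rangle^{-1}.
\end{align*}
By \eqref{degrees} both line bundles have degree $g(W)-1-eg$, which gives the degree of $\gamma$ over the two factors. Only the last term depends on $L$. Hence $\gamma-1$ and $\gamma^t-1$ both send $[L_1]-[L_2]$ to $-\varphi^*(L_1\otimes L_2^{-1})$, that is,
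$$
1-\gamma=1-\gamma^t=\varphi^*\circ\varphi_* .
$$
By Theorem \ref{theta}, $\varphi^*$ is an embedding under which $\Theta_W$ restricts to $e\Theta_C$. The maps $\varphi_*$ and $\varphi^*$ are induced by the same line bundle on $W\times C$, so they are dual to each other, and the equality of polarizations reads $\varphi_*\circ\varphi^*=e$. Therefore $(1-\gamma)^2=e(1-\gamma)$, the map $\varphi_*$ is surjective, and $P=\varphi^*(JC)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
If $n=1$ or $a=1$, then $\gamma$ is empty, $e=1$ and $\alpha=0$. So we may assume that $g\geq5$. Theorem \ref{main} gives $\varphi_*\circ\gamma=(1-e)\varphi_*$. This means that the line bundle
$$
L^{e-1}\otimes\bigotimes_{L'\in\gamma(L)}L'
$$
does not depend on $L$. Let $U\subset\cM_g$ be the open substack where $W$ is a smooth curve. Over $U$ the divisor $\gamma$ is finite and flat over the first factor, since it misses the diagonal and so contains no fibre. Hence this line bundle defines a section of the universal Picard scheme over $U$.

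The strong Franchetta theorem states that, for $g\geq3$ and in any characteristic, the rational points of the Picard scheme of the generic curve are the multiples of the canonical class (\cite{me}, \cite[Theorem 5.1]{s}). So our section equals $\omega^{\alpha}$ generically, for some integer $\alpha$, and then on all of $U$. Comparing degrees gives $(2g-2)\alpha=d\,(g(W)-eg+e-1)$, and the value of $\alpha$ follows from \eqref{genus}.
\end{proof}

The first example with $n,a\geq3$ is the curve $W^2_9(C)$ in genus $10$. It has genus $631$, the correspondence has degree $211$, the exponent is $42$, and
$$
\bigotimes_{L'\in\gamma(L)}L'\simeq\omega_C^{126}\otimes L^{-41}.
$$

\section{The symmetry of the correspondence}

In this section $k$ has characteristic zero. We prove the failure of symmetry in genus $10$ and then propagate it to all $n,a\geq3$.

Let $C$ be a general curve of genus $10$. It has no $g^1_5$, no $g^2_8$, and no map of degree greater than one onto a curve of positive genus. For $A\in W^1_6(C)$, the line bundle $N:=\omega_C\otimes A^{-1}$ is then very ample and embeds $C$ in $\PP^4$ with degree $12$. We can choose $A$ so that this curve lies on no quadric (\cite[Theorem 1.1]{jp2}; see also \cite[Theorem 1.7]{fp}).

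\begin{lem}\label{skew}
The curve $C\subset\PP^4$ has two disjoint trisecant lines.
\end{lem}

\begin{proof}
Let $Z\subset C^{(3)}$ be the scheme of divisors $D$ for which $H^0(N)\ra N_{|D}$ has rank at most $2$. It is the inverse image of $W^2_9(C)$ under $D\mapsto A(D)$. We first show that $Z$ is finite and reduced.

Let $D\in Z$ and $L:=A(D)$. The cotangent space of $Z$ at $D$ is the quotient of $(\omega_C)_{|D}$ by the image of the Petri map of $L$. Since $L$ has no base points, it has a section which vanishes at no point of $D$. The cotangent space is therefore zero if $H^0(N(-D))\ra N(-D)_{|D}$ is surjective. Both spaces have dimension $3$, so it suffices to prove that $H^0(N(-2D))=0$, or equivalently that $H^1(A(2D))=0$.

The series $|A|$ and $|L|$ define a map $f$ from $C$ to the blown-up plane $\mathbb F_1\subset\PP^1\times\PP^2$. The degree of $f$ onto its image divides $3$, so $f$ is birational by the generality of $C$. The image has degree $9$ and meets the exceptional curve three times. It has thus arithmetic genus $25$ and anticanonical degree $24$. The normal sheaf $\cN$ of $f$ has degree $24+18=42$, and its torsion has length at most $25-10=15$. As $42-15>18$, we get $H^1(\cN)=0$. So the map $H^1(T_C)\ra H^1(f^*T_{\mathbb F_1})$ is surjective.

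This map is also zero. Indeed, stratify by smooth varieties the relative scheme of maps to $\mathbb F_1$ of the given class, over an \'etale chart of $\cM_{10}$. By generic smoothness, each stratum is smooth over a neighbourhood of the general point $[C]$. Hence $f$ extends to every first order deformation of $C$, and the map above is the obstruction to such an extension. We conclude that $H^1(f^*T_{\mathbb F_1})=0$. The tangent sequence of $\mathbb F_1\ra\PP^1$ pulls back to
$$
0\lra A(2D)\lra f^*T_{\mathbb F_1}\lra A^2\lra0 .
$$
By the Petri theorem $h^0(A^2)=3$. So all sections of $A^2$ come from vector fields on $\PP^1$, and these lift to $\mathbb F_1$. It follows that $H^1(A(2D))=0$.

Thus $Z$ is finite and reduced. Its cardinality is given by Berzolari's formula for the trisecants of a curve of degree $12$ and genus $10$ in $\PP^4$ (a case of the secant plane formula, \cite[Chapter VIII, \S 4]{acgh}):
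$$
\binom{12-2}{3}-10\,(12-4)=40 .
$$
The $40$ lines are distinct, since a $4$-secant line would give a $g^2_8$. Suppose that any two of them meet. Then they lie in a plane or pass through a common point. A plane meets $C$ in a divisor of degree at most $6$, because $C$ has no $g^1_5$. Such a divisor contains at most $20$ effective divisors of degree $3$, which rules out the first case. In the second case we project from the common point. The projection has degree at most $4$ onto its image, so it is birational by the generality of $C$. The image is a non-degenerate curve of degree at most $12$ in $\PP^3$, and each line gives a singular point of it. Its arithmetic genus is then at least $50$, whereas Castelnuovo's bound is $25$.
\end{proof}

We say that $(n,a)$ is {\it asymmetric} if the general curve of genus $na+1$ carries line bundles $L,L'\in W$ such that $\mu_{L,L'}$ is not injective and $\mu_{L',L}$ is injective. Replacing $(L,L')$ by $(\omega_C\otimes L'^{-1},\omega_C\otimes L^{-1})$ shows that $(n,a)$ is asymmetric if and only if $(a,n)$ is.

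\begin{lem}\label{base}
The pair $(3,3)$ is asymmetric.
\end{lem}

\begin{proof}
Let $D,D'$ be the divisors cut out by two disjoint trisecant lines. Put $L:=A(D)$ and $L':=N(-D')$, which both lie in $W^2_9(C)$. The source of $\mu_{L,L'}$ is $H^0(A(D))\otimes H^0(A(D'))$, and its kernel contains $\bigwedge^2H^0(A)\neq0$.

The source of $\mu_{L',L}$ is $V'\otimes V$, where $V,V'\subset H^0(N)$ are the spaces of linear forms vanishing on the two lines. Since $C$ lies on no quadric, the kernel of $\mu_{L',L}$ is the kernel of $V'\otimes V\ra\Sym^2H^0(N)$, namely $\bigwedge^2(V\cap V')$. The two lines span a hyperplane, so $\dim(V\cap V')=1$ and $\mu_{L',L}$ is injective.
\end{proof}

In the next step we attach a rational normal curve to $C$, a construction used by Sernesi \cite{se} for the Petri map.

\begin{lem}\label{step}
If $n\geq3$ and $(n,a)$ is asymmetric, then so is $(n,a+1)$.
\end{lem}

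\begin{proof}
Let $C$ be general of genus $g=na+1$, with $L,L'$ as in the definition. Choose $x_0,\dots,x_n\in C$ such that any $n$ of them impose independent conditions on $H^0(L)$ and on $H^0(L')$. Let $U\subset W$ be the open set of line bundles with this property. Attach $R\simeq\PP^1$ to $C$ by identifying the $x_i$ with distinct points $y_i\in R$. This gives a stable curve $\Gamma$ of genus $g+n=n(a+1)+1$.

For $M\in U$, the space $H^0(M)$ embeds in $\bigoplus M_{x_i}$ as a hyperplane whose equation involves all the summands. The same holds for $H^0(\cO_R(n-1))$ and the points $y_i$. Up to a common scalar, there is a unique way of identifying $M_{x_i}$ with $\cO_R(n-1)_{y_i}$ for all $i$ which matches the two hyperplanes. We obtain a line bundle $\tilde M$ of degree $d+n-1$ on $\Gamma$, depending algebraically on $M$, whose space of sections restricts isomorphically onto $H^0(M)$ and onto $H^0(\cO_R(n-1))$.

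Let $M,M'\in U$. The line bundle $\omega_\Gamma\otimes\tilde M'^{-1}$ is trivial on $R$, and it has $a+1$ independent sections by Riemann-Roch. Those vanishing on $R$ form the hyperplane $H^0(\omega_C\otimes M'^{-1})$. Let $t$ be a section outside this hyperplane. An element of the kernel of $\mu_{\tilde M,\tilde M'}$ can be written as $s\otimes t+\tau$, with $\tau\in H^0(M)\otimes H^0(\omega_C\otimes M'^{-1})$. Restricting to $R$ we get $s_{|R}=0$, so $s=0$. Therefore
\begin{equation}\label{ker}
\ker\mu_{\tilde M,\tilde M'}=\ker\mu_{M,M'} .
\end{equation}
For $M\neq M'$, restriction to $R$ also shows that $h^0(\omega_\Gamma\otimes\tilde M\otimes\tilde M'^{-1})\leq(g-1)+n$. This number is the Euler characteristic, so that line bundle has no $H^1$.

Let $B$ be an irreducible \'etale neighbourhood of $[\Gamma]$ in $\overline{\cM}_{g+n}$. In the relative Picard space, which is smooth over $B$, let $\mathcal W$ be the determinantal locus of line bundles of degree $d+n-1$ with at least $n$ sections. By \eqref{ker} the Petri maps of $\tilde L$ and $\tilde L'$ are injective. So at these two points the $n(a+1)$ local equations of $\mathcal W$ have independent differentials along the fibre, and $\mathcal W\ra B$ is smooth of relative dimension one.

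In a neighbourhood of $(\tilde L,\tilde L')$ in $\mathcal W\times_B\mathcal W$, the multiplication map is a square matrix. By \eqref{ker} its determinant vanishes at $(\tilde L,\tilde L')$. It does not vanish identically near this point on the fibre over $[\Gamma]$, because $\gamma$ is a divisor in $W\times W$. That fibre is smooth at $(\tilde L,\tilde L')$, so the zero scheme of the determinant is flat over $B$ there. Shrink the neighbourhood so that the zero scheme is flat and the multiplication map with the two line bundles exchanged is injective; this is possible by \eqref{ker}. The image of the zero scheme is then a non-empty open subset of $B$, which contains the general curve of genus $g+n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
If $n=1$, then $\mu_{L,L'}$ is always injective. If $n=2$, then $L$ is a base-point-free pencil and, as in \cite[\S 3]{o}, the kernel of $\mu_{L,L'}$ is $H^0(\omega_C\otimes L^{-1}\otimes L'^{-1})$, which is symmetric in $L$ and $L'$. The cases $a\leq2$ follow by exchanging $n$ and $a$. Using this exchange together with Lemmas \ref{base} and \ref{step}, we see that every pair with $n,a\geq3$ is asymmetric.
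\end{proof}

\begin{rem}
For $n,a\geq3$ the general Brill-Noether curve thus carries two different effective correspondences without fixed points, $\gamma$ and $\gamma^t$, which induce the same endomorphism of $JW$. We do not know whether this endomorphism is also induced by a symmetric effective correspondence without fixed points.
\end{rem}

\begin{thebibliography}{99}

\bibitem{acgh} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, {\it Geometry of algebraic curves I}. Grundlehren Math. Wiss. 267, Springer, 1985.

\bibitem{bb} D. Ben-Zvi, I. Biswas, {\it Theta functions and Szeg\H{o} kernels}. Int. Math. Res. Not. (2003), arXiv:math/0211441.

\bibitem{cht} C. Ciliberto, J. Harris, M. Teixidor i Bigas, {\it On the endomorphisms of $\mathrm{Jac}(W^1_d(C))$ when $\rho=1$ and $C$ has general moduli}. In: Classification of irregular varieties, Lecture Notes in Math. 1515, Springer, 1992.

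\bibitem{d} P. Deligne, {\it Le d\'eterminant de la cohomologie}. Contemp. Math. 67 (1987), 93--177.

\bibitem{e} D. Eisenbud, {\it Homological algebra on a complete intersection, with an application to group representations}. Trans. Amer. Math. Soc. 260 (1980), 35--64.

\bibitem{eh} D. Eisenbud, J. Harris, {\it The Kodaira dimension of the moduli space of curves of genus $\geq23$}. Invent. Math. 90 (1987), 359--387.

\bibitem{fp} G. Farkas, M. Popa, {\it Effective divisors on $\overline{\cM}_g$, curves on $K3$ surfaces, and the slope conjecture}. J. Algebraic Geom. 14 (2005), 241--267.

\bibitem{fay} J. Fay, {\it Theta functions on Riemann surfaces}. Lecture Notes in Math. 352, Springer, 1973.

\bibitem{f} W. Fulton, {\it Young tableaux}. Cambridge University Press, 1997.

\bibitem{fl} W. Fulton, R. Lazarsfeld, {\it On the connectedness of degeneracy loci and special divisors}. Acta Math. 146 (1981), 271--283.

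\bibitem{g} D. Gieseker, {\it Stable curves and special divisors: Petri's conjecture}. Invent. Math. 66 (1982), 251--275.

\bibitem{jp1} D. Jensen, S. Payne, {\it Tropical independence I: Shapes of divisors and a proof of the Gieseker-Petri theorem}. Algebra Number Theory 8 (2014), arXiv:1401.2584.

\bibitem{jp2} D. Jensen, S. Payne, {\it Tropical independence II: The maximal rank conjecture for quadrics}. Algebra Number Theory 10 (2016), arXiv:1505.05460.

\bibitem{k} V. Kanev, {\it Principal polarizations of Prym-Tjurin varieties}. Compositio Math. 64 (1987), 243--270.

\bibitem{kl} S. Kleiman, D. Laksov, {\it Another proof of the existence of special divisors}. Acta Math. 132 (1974), 163--176.

\bibitem{ma} L. Masiewicki, {\it Universal properties of Prym varieties with an application to algebraic curves of genus five}. Trans. Amer. Math. Soc. 222 (1976), 221--240.

\bibitem{me} N. Mestrano, {\it Conjecture de Franchetta forte}. Invent. Math. 87 (1987), 365--376.

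\bibitem{o} A. Ortega, {\it The Brill-Noether curve and Prym-Tyurin varieties}. Math. Ann. 356 (2013), arXiv:1203.2780.

\bibitem{p} G. P. Pirola, {\it Chern character of degeneracy loci and curves of special divisors}. Ann. Mat. Pura Appl. 142 (1985), 77--90.

\bibitem{s} S. Schr\"oer, {\it The strong Franchetta conjecture in arbitrary characteristics}. Internat. J. Math. 14 (2003), 371--396.

\bibitem{se} E. Sernesi, {\it On the existence of certain families of curves}. Invent. Math. 75 (1984), 25--57.

\bibitem{t} N. Tarasca, {\it A pointed Prym-Petri theorem}. arXiv:2202.05284.

\end{thebibliography}

\end{document}
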